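\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\dF}{d_F}
\newcommand{\opt}{\delta^\star}

\title{The Quick Dog Leaves the Pack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed $\eps>0$, we give a deterministic constant-factor approximation of the discrete and continuous Fr\'echet distance that runs in $O(c^\eps n)$ time if at least one of the two curves is $c$-packed. Previous algorithms took $O(cn)$ time, with both curves packed, or $O(n^{1+\eps})$ time. The dependence on $c$ can be removed from the running time altogether at the price of an $O(c^{1+\eps})$ approximation factor. This gives a polynomial-factor approximation for arbitrary curves in $O(n)$ time. In contrast, under the Orthogonal Vectors Hypothesis, matching a curve to a plane graph cannot be approximated within \emph{any} factor in strongly subquadratic time.
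\end{abstract}

\section{Introduction}

A person and a dog each traverse a curve, and neither may walk backwards. The Fr\'echet distance is the shortest leash with which they can finish together. Alt and Godau \cite{AG} computed it for polygonal curves with $n$ vertices in $O(n^2\log n)$ time, and conditional lower bounds indicate that the exponent is optimal \cite{Bri}.

There are two known ways around this barrier. The first restricts the input. A curve is \emph{$c$-packed} if every ball of radius $r$ contains at most $cr$ of its length \cite{DHW}. For two such curves, Blank, Driemel, Har-Peled and Richter \cite{BDHR} gave approximation schemes that run in $O(cn)$ time for fixed accuracy. The second settles for a large constant factor. Huang, Wang and Zhang \cite{HWZ} achieve one for arbitrary curves in $O(n^{1+\eps})$ time.

Neither bound dominates the other. The first is linear in $n$, but it becomes quadratic as $c$ approaches $n$. The second gains nothing from packedness. We ask what packedness has to cost if the running time is to be linear in $n$. For a $1.001$-approximation, a factor of essentially $c$ is necessary \cite{Bri}. We show that for a constant-factor approximation, any fixed positive power of $c$ suffices.

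\subsection{Related work}

Driemel, Har-Peled and Wenk \cite{DHW} obtained a $(1+\eps)$-approximation for $c$-packed curves in $O(cn/\eps+cn\log n)$ time. The dependence on $\eps$ was improved in \cite{BK}, and the factor $\log n$ was removed in \cite{BDHR}. If only one curve is packed, $O(\frac{cn}{\eps}\log\frac n\eps)$ time suffices \cite{CHHO}; see also \cite{GMW}.

For arbitrary curves, the first constant factor in strongly subquadratic time is due to Cheng, Huang and Zhang \cite{CHZ}. The factor was reduced to $5+\eps$ \cite{LW} and to $3+\eps$ \cite{HO}, and factors below $3$ are conditionally impossible \cite{BOS}. With larger constants, the running time drops to $O(n^{1+\eps})$ \cite{HWZ}. An $O(n)$-approximation takes $O(n\log n)$ time \cite{BM,CF}. In linear time, the best factor we know of is the exponential one of the greedy algorithm \cite{BM}.

In \emph{map matching}, one curve is replaced by a geometric graph, and one seeks the walk closest to the other curve \cite{AERW}. For plane graphs, Gudmundsson, Seybold and Wong \cite{GSW} proved a quadratic conditional lower bound for factors below $3$. Faster algorithms exist for realistic inputs \cite{DGRW}.

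\subsection{Results and technical overview}

\paragraph{Main results.}
Table~\ref{tab} lists the new algorithms. Both apply to the strong discrete and the strong continuous distance. Every curve with $n$ vertices is $2n$-packed, so both also apply to arbitrary curves. Theorem~\ref{thm:map} shows that nothing comparable is possible for map matching.

\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
Packed curves & Factor & Time & Reference\\
\midrule
both & $1+\eps$ & $O(cn)$ & \cite{BDHR}\\
none & $O(1)$ & $O(n^{1+\eps})$ & \cite{HWZ}\\
\midrule
one & $O(1)$ & $O(c^\eps n)$ & Theorem~\ref{thm:main}\\
one & $O(c^{1+\eps})$ & $O(n)$ & Theorem~\ref{thm:linear}\\
none & $O(n^{1+\eps})$ & $O(n)$ & Theorem~\ref{thm:linear}\\
\bottomrule
\end{tabular}
\caption{Approximating the Fr\'echet distance. Hidden constants depend on $\eps$.}
\label{tab}
\end{table}

\paragraph{The reachable region is narrow.}
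A row of the free space can contain about $c$ free intervals, scattered along the whole curve. The reachable ones cannot be scattered. Two partial walks that end in the same row define a monotone map from the curve to itself. Iterating this map produces many disjoint near-copies of the subcurve between the two endpoints. Packedness then forces this subcurve to be small (Section~\ref{sec:narrow}).

\paragraph{Two deciders.}
After simplification, the reachable points of a row lie on $O(c^2)$ consecutive edges. A near-linear algorithm for arbitrary curves can therefore be applied to windows of this size. The same argument applies to walks that jump forward, and it shows that a greedy walk never needs a jump of diameter more than $O(c)$ times the leash (Section~\ref{sec:scan}).

\paragraph{Searching without restarting.}
A decider that fails has still matched two prefixes. By narrowness, the point it reached is close to the optimal walk. The search thus continues from there with a longer leash. One pass gives a $c^{O(1)}$-approximation, whatever the spread of the input (Section~\ref{sec:search}).

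\paragraph{Assumptions.}
We use the real RAM. Running times are stated for fixed dimension $d$. In general they are multiplied by $d$, and the approximation factors do not depend on $d$. We assume $c\ge2$.

\section{Preliminaries}

\subsection{Curves and matchings}

Let $|X|$ be the number of edges of a curve $X$. Its domain is $[0,|X|]$ in the continuous setting, and the integers of this interval in the discrete setting. We write $X[a,b]$ for a subcurve and $X[a,\cdot]$ for a suffix. When a curve is cut, the two parts share the cut point.

A \emph{matching} of $X$ and $Y$ is a monotone path from $(0,0)$ to $(|X|,|Y|)$. It is continuous in the continuous setting, and it uses the steps $(1,0)$, $(0,1)$ and $(1,1)$ in the discrete setting. Its cost is the largest value of $\|X(x)-Y(y)\|$ on the path, and $\dF(X,Y)$ is the least cost of a matching. Matchings can be cut, concatenated and composed. In particular, $\dF$ satisfies the triangle inequality. A discrete curve is $c$-packed if the polygonal curve through its vertices is.

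The input curves are $P$ and $Q$. They have $n$ vertices in total, $P$ is $c$-packed, and $\opt=\dF(P,Q)$.

\begin{defn}
A \emph{site} is a closed edge in the continuous setting, and a vertex in the discrete setting. A one-point curve has one site. Sites are numbered along the curve. A pair of sites $e\le f$ of $X$ is \emph{$t$-feasible} for $Y$ if there are $a\in e$ and $b\in f$ with $a\le b$ and $\dF(X[a,b],Y)\le t$.
\end{defn}

\begin{observation}\label{obs}
\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item \emph{Crossing.} If $a\le a'\le b'\le b$, and both $X[a,b]$ and $X[a',b']$ are within distance $t$ of $Y$, then so are $X[a,b']$ and $X[a',b]$.
\item \emph{Sliding.} Let $(e,f)$ be $t$-feasible for $Y$. Let $a\in e$ and $b\in f$, with $a\le b$, be within distance $t$ of the first and last point of $Y$, respectively. Then $\dF(X[a,b],Y)\le3t$.
\end{enumerate}
\end{observation}

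\begin{proof}
In (i) the two matchings share a point, where one can switch between them. In (ii), moving each endpoint of a subcurve by at most $2t$ within its site changes the subcurve by Fr\'echet distance at most $2t$.
\end{proof}

In (ii) one can always take the first admissible point of $e$ and the last admissible point of $f$. Both are computable in constant time.

\subsection{Simplification in one pass}

We use greedy simplification, as in \cite{AHMW}, with a test that takes constant time per vertex.

\begin{lemma}\label{lem:simp}
Given $X$ and $t\ge0$, one can partition the sites of $X$ into consecutive \emph{pieces} and replace each piece by one site. Let $X'$ be the resulting curve, and let $\kappa$ map sites of $X$ to sites of $X'$. Then the following hold.
\begin{enumerate}[label=(\roman*),nosep]
\item There is a monotone surjection $\pi$ between the two domains that maps each site $e$ into $\kappa(e)$ and satisfies $\|X(a)-X'(\pi a)\|\le26t$.
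\item If $(e,f)$ is $t$-feasible for a curve with at most $m$ edges, where $m\ge1$, then $\kappa(f)-\kappa(e)\le4m$.
\end{enumerate}
The pieces are produced from left to right, each in time linear in its size.
\end{lemma}

\begin{proof}
In the discrete setting, a piece is a maximal run of vertices within distance $2t$ of its first vertex, and this vertex replaces it. The vertices matched to one point of the other curve meet at most two pieces. So a feasible subcurve meets at most $2(m+1)\le4m$ pieces.

In the continuous setting, suppose that a piece starts at the vertex $p$. Write each point as $q=p+r(q)u(q)$, where $r(q)\ge0$ and $\|u(q)\|=1$. Maintain a \emph{pivot} $w$, initially $p$, and the maximum $M$ of $r$ over the vertices of the piece. The next vertex $q$ joins the piece if
\[
 r(q)\ge M-2t \qquad\text{and}\qquad r(w)\,\|u(q)-u(w)\|\le4t .
\]
If it joins and $r(q)\ge2r(w)$, it becomes the pivot. If it does not join, the piece ends at the previous vertex and is replaced by its chord.

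Let $z$ be the last vertex of the piece, and let $q$ be any of its vertices. Let $w_1$ be the pivot just after $q$ joins, and let $w_2,w_3,\dots$ be the later pivots. Then $r(q)\le2r(w_1)$ and $r(w_i)\ge2^{i-1}r(w_1)$. Summing the second test along $q,w_1,w_2,\dots,z$ gives $r(w_1)\|u(q)-u(z)\|\le12t$. Thus $q$ is within $24t$ of $p+r(q)u(z)$. Let $M_q$ be the value of $M$ just after $q$ joins. By the first test, $\min(M_q,r(z))$ differs from $r(q)$ by at most $2t$. Map $q$ to $p+\min(M_q,r(z))u(z)$, and interpolate along edges. This proves (i).

Next, suppose that the subcurve from $p$ to $q$ is within distance $2t$ of its chord. Then $q$ passes the first test. Also, $w$ is within $2t$ of a point $p+\lambda u(q)$ with $|\lambda-r(w)|\le2t$, so $q$ passes the second test. If a subcurve is within $t$ of a segment, then each of its subcurves is within $2t$ of its own chord. Such a subcurve therefore cannot contain a whole piece and the following edge, and so it meets at most three pieces. Summing over the edges of the other curve proves (ii).
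\end{proof}

\section{The reachable region is narrow}\label{sec:narrow}

The map $\varphi$ in the next lemma need not be continuous or surjective. This is what lets us apply it to walks with jumps.

\begin{lemma}\label{lem:narrow}
Let $X$ be within Fr\'echet distance $\rho$ of a $c$-packed curve. Let $\varphi$ be a nondecreasing map from the domain of $X[0,b]$ to itself, with $\|X(\varphi x)-X(x)\|\le\rho$ for all $x$. Then $X[\varphi b,b]$ has diameter at most $16c\rho$.
\end{lemma}

\begin{proof}
Let $p,q\in[\varphi b,b]$ and $D=\|X(p)-X(q)\|$. Put $m=\lceil3c\rceil\le4c$, and suppose that $D>4m\rho$.

The intervals $[\varphi^{j+1}b,\varphi^jb]$, for $0\le j<m$, have disjoint interiors, and the $j$th contains $\varphi^jp$ and $\varphi^jq$. They are matched to $m$ subcurves of the packed curve, whose parameter intervals also have disjoint interiors. Each of these subcurves has a point within $m\rho<D/4$ of $X(p)$, and a point within $D/4$ of $X(q)$. Hence each has length at least $D/2$ inside the ball of radius $D$ around $X(p)$. The total is at least $mD/2>cD$, a contradiction.
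\end{proof}

In particular, if $a\le b$ and $\dF(X[0,a],X[0,b])\le\rho$, then
\begin{equation}\label{eq:narrow}
 \operatorname{diam}X[a,b]\le16c\rho .
\end{equation}
To see this, let $\varphi$ send each point of $X[0,b]$ to its last partner in $X[0,a]$.

\section{Reachability tables for arbitrary curves}\label{sec:table}

The first decider needs the result of \cite{HWZ} in a form that handles many starting points at once. We give a short self-contained proof. Its ingredients are known. Surrogates appear in \cite{CHZ}, and the cursor search in \cite{HO,HWZ}. The reuse of approximate tables is from \cite{HWZ}, and their representation is from \cite{AG}. Packedness plays no role in this section.

\begin{defn}
A \emph{$(t,\tau)$-table} for $(X,Y)$, where $t\le\tau$, is a set of pairs of sites of $X$ that contains all $t$-feasible pairs and only $\tau$-feasible pairs. It must have the form $\{(e,f): f\in H\cap I_e\}$ for a set of sites $H$ and intervals $I_e$. It is stored in this form, in linear space.
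\end{defn}

The \emph{hull} of a set $R$ of pairs takes $H$ to be the set of second coordinates in $R$, and $I_e$ to be the smallest interval containing $\{f:(e,f)\in R\}$. If all pairs of $R$ are $\tau$-feasible, then so are all pairs of its hull. Indeed, let $(e,f_1),(e,f_2),(e',f)\in R$ with $f_1<f<f_2$ and $e'\ne e$. The matching for $(e',f)$ crosses one of the other two, so $(e,f)$ is $\tau$-feasible. The hull of a union of tables is computable in time linear in their total size.

\begin{lemma}\label{lem:compose}
Let $Y$ be cut into $Y_1,\dots,Y_m$, and let $X$ have $s$ sites. From $(t,\tau)$-tables for all $(X,Y_i)$, one can compute a $(t,3\tau)$-table for $(X,Y)$ in $O(m^2s\log(2ms))$ time.
\end{lemma}

\begin{proof}
Let $y_0,\dots,y_m$ be the endpoints of the parts. On every site, mark the first point within distance $t$ of each $y_i$, if there is one. Build a layered graph. Layer $i$ consists of the pairs $(e,a)$ such that $a$ is a marked point of $e$ within distance $t$ of $y_i$. Join $(e,a)$ in layer $i-1$ to $(f,b)$ in layer $i$ if $(e,a)\le(f,b)$ lexicographically and $(e,f)$ is in the $i$th table.

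By sliding, a path through all layers gives a matching of cost at most $3\tau$. Conversely, take a matching of cost at most $t$. Round the position matched to each $y_i$ down to the nearest marked point of its site. This preserves the order, and by convexity the position stays within $t$ of $y_i$. So it gives a path.

Output the hull of the pairs of sites joined by paths. To compute it, delete from layer $i\ge1$ the nodes whose site is not in the set $H$ of the $i$th table. The successors of every node now form an interval. A forward pass finds the reachable nodes of the last layer. A backward pass with range-minimum queries finds the first and last of them reachable from each node. The graph has $O(m^2s)$ nodes.
\end{proof}

\begin{lemma}[cf.\ \cite{HWZ}]\label{lem:table}
For every fixed $\gamma>0$ there is a constant $\alpha$ with the following property. Given $t\ge0$ and curves $X,Y$ with at most $N\ge1$ edges each, one can compute a $(t,\alpha t)$-table for $(X,Y)$ in $O(N^{1+\gamma})$ time.
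\end{lemma}

\begin{proof}
Let $k=\lceil5/\gamma\rceil$ and $B=1+\lfloor N^{1/k^2}\rfloor$. For $0\le\ell\le k^2$, we build a structure $\mathcal D_\ell(X,t)$. Given any $Y$ with $|Y|\le s:=B^\ell$, it returns a $(t,\alpha_\ell t)$-table for $(X,Y)$.

\emph{Simplification.}
Compute $X'$ by Lemma~\ref{lem:simp}, and let $t_1=27t$. It suffices to find a set $R'$ of $\tau$-feasible pairs of $X'$, in table form, that contains $(\kappa e,\kappa f)$ for every $t$-feasible pair $(e,f)$ of $X$. Here $\tau\ge t_1$. We then return the pairs $e\le f$ such that $(\kappa e,\kappa f)\in R'$ and there are $a\in e$, $b\in f$, $a\le b$, within distance $t$ of the respective endpoints of $Y$. This set has table form and is computed in linear time. By sliding to $\pi a$ and $\pi b$, its pairs are $(3\tau+26t)$-feasible.

For $\ell=0$, consider every pair of sites of $X'$ whose indices differ by at most four. Choose $a$ and $b$ as after Observation~\ref{obs}, with radius $t_1$. Keep the pair if these points exist, $a\le b$, and $\dF(X'[a,b],Y)\le3t_1$. This takes constant time per pair.

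\emph{Preprocessing for $\ell>0$.}
Cover $X'$ by \emph{windows} of $5s$ sites, one starting at every multiple of $s$. Likewise, cover each window $W$ by \emph{subwindows} of $5s/B$ sites, one starting at every multiple of $s/B$. Windows and subwindows are truncated where necessary. Put
\[
 \sigma=3\alpha_{\ell-1}t_1,\qquad \ell'=\max(\ell-k,0),\qquad h=B^{\ell'} .
\]
Build $\mathcal D_{\ell-1}(V,t_1)$ for each subwindow $V$, and $\mathcal D_{\ell'}(W,t_1+\sigma)$ for each window $W$. Cut $W$ into $O(B^k)$ \emph{blocks} of at most $h$ edges. Query $\mathcal D_{\ell'}(W,t_1+\sigma)$ with every block, and store the answers.

\emph{Query.}
Cut $Y$ into $Y_1,\dots,Y_m$, where $m\le B$ and $|Y_i|\le s/B$. Process each window $W$ as follows.

Place a cursor at its first subwindow. For $i=1,\dots,m$, query the subwindow at the cursor with $Y_i$, and advance the cursor until the answer is nonempty. If the subwindows run out, discard $W$. Otherwise, sliding gives a subcurve $Z_i$ of that subwindow with $\dF(Z_i,Y_i)\le\sigma$. The cursor makes $O(B)$ queries in total.

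The curve $Z_i$ consists of $O(B^{k-1})$ whole blocks and at most two other parts, each with at most $h$ edges. Query $\mathcal D_{\ell'}(W,t_1+\sigma)$ with these two parts, and apply Lemma~\ref{lem:compose} to obtain a table for $(W,Z_i)$. By the triangle inequality, this is a $(t_1,\tau_1)$-table for $(W,Y_i)$, where $\tau_1=3\alpha_{\ell'}(t_1+\sigma)+\sigma$. A second application of Lemma~\ref{lem:compose} gives a $(t_1,3\tau_1)$-table for $(W,Y)$. Let $R'$ be the hull of the union of these tables over the windows that were not discarded.

\emph{Correctness.}
Take a subcurve of $X$ within distance $t$ of $Y$. By Lemma~\ref{lem:simp}, its image in $X'$ is within $t_1$ of $Y$ and lies in some window $W$. By the same lemma, the part matched to $Y_i$ lies in a subwindow of $W$ with some index $j_i$, where $j_1\le\dots\le j_m$. That subwindow gives a nonempty answer for $Y_i$. By induction, the cursor does not pass $j_i$ while processing $Y_i$. So $W$ is not discarded, and $R'$ contains the required pair. Moreover, $\alpha_\ell=O(\alpha_{\ell-1}\alpha_{\ell'})$, so $\alpha=\alpha_{k^2}$ is a constant.

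\emph{Running time.}
Bound the query and preprocessing times by $q_\ell(|X|+B^\ell)$ and $p_\ell(|X|+B^\ell)$. Then $q_0,p_0=O(1)$. Since $\log N=O(B)$, we have
\[
 q_\ell=O\bigl(q_{\ell-1}+Bq_{\ell'}+B^{2k+1}\bigr),\qquad
 p_\ell=O\bigl(p_{\ell-1}+p_{\ell'}+B^kq_{\ell'}\bigr).
\]
The depth is constant, so $q_\ell=O(B^{2k+1+\ell/k})$ and $p_\ell=O(B^{3k+1+\ell/k})$. Finally, $N\le B^{k^2}=O(N)$. Building and querying $\mathcal D_{k^2}(X,t)$ thus takes $O(NB^{4k+1})=O(N^{1+\gamma})$ time.
\end{proof}

\section{Deciders that keep their progress}\label{sec:scan}

\begin{defn}
A \emph{$\beta$-scan} receives curves $X,Y$ and a value $t\ge\|X(0)-Y(0)\|$. It does one of the following.
\begin{enumerate}[label=(\Alph*),nosep]
\item It \emph{accepts}, and then $\dF(X,Y)\le\beta t$.
\item It \emph{rejects}, and then $\dF(X,Y)>t$. It also returns curves $X_1,Y_1$, with $|X_1|\le|X|$, such that for some $a$ and $y$,
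\[
 \dF(X[0,a],Y[0,y])\le\beta t,\qquad \dF(X_1,X[a,\cdot])\le\beta t,\qquad Y_1=Y[y,\cdot].
\]
\end{enumerate}
The scan has \emph{rate} $T$ if it takes $O(T(1+\Delta))$ time. Here $\Delta=|X|+|Y|$ on acceptance, and $\Delta=|X|+|Y|-|X_1|-|Y_1|$ on rejection. An input is \emph{tame} if $X$ is within Fr\'echet distance $t/4$ of a subcurve of $P$.
\end{defn}

Both scans below work on the simplification $X'$ of Lemma~\ref{lem:simp}, with radius $t_1=27t$. The curves are linked lists, and a piece of $X$ is replaced in place when its site is first needed. On rejection, the scan chooses a point of $X'$. The curve $X_1$ is the produced part of $X'$ from this point on, followed by the unread part of $X$. Producing a piece with $j$ sites takes $O(j)$ time and removes $j-1$ edges. Hence simplification costs $O(\Delta)$, plus $O(1)$ per site produced.

\subsection{A constant-factor scan}

\begin{lemma}\label{lem:scan1}
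For every fixed $\gamma>0$, there is an $O(1)$-scan that is correct on all inputs and has rate $c^{2\gamma}$ on tame inputs. It does not need to know $c$.
\end{lemma}

\begin{proof}
At the current vertex of $Y$, the scan keeps a set $S$ of sites of $X'$, and one point on each of them within distance $t_1$ of that vertex. Initially it keeps the first site and its first point.

Let $w=\max S-\min S+1$. The next \emph{strip} consists of the next $w$ edges of $Y$, or of all that remains of $Y$ if this is less. Let $W$ consist of the at most $5w$ sites from $\min S$ to $\max S+4w$. Compute a $(t_1,\alpha t_1)$-table for $W$ and the strip, using Lemma~\ref{lem:table}.

Call a point $b$ of a site $f$ \emph{eligible} if it is within $t_1$ of the end of the strip, and there is a table entry $(e,f)$ such that $e\in S$ and the point kept on $e$ is at most $b$. For each site that has an eligible point, keep the first one. These sites form the new set $S$, and one sweep computes it.

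Accept if, after the last strip, $S$ contains the last site of $X'$ and the last points of $X'$ and $Y$ are within $t_1$. Reject if this test fails or $S$ becomes empty. On rejection, cut the curves at the beginning of the last strip processed, using any point kept there.

\emph{Correctness.}
By sliding, every kept point is reachable at cost at most $3\alpha t_1$. So $\beta=81\alpha+26$ suffices. Now suppose that $\dF(X,Y)\le t$, and map an optimal matching to $X'$. By Lemma~\ref{lem:simp}(ii), it advances by at most $4w$ sites in a strip. By induction, at every strip boundary its site is in $S$, and the point kept on this site does not come after its position. So the scan accepts.

\emph{Width.}
Let the input be tame, and let $a\le b$ be the points kept on the first and last sites of $S$. Then $\dF(X'[0,a],X'[0,b])\le6\alpha t_1$. By \eqref{eq:narrow}, $X'[a,b]$ has diameter $O(ct)$. So does the corresponding subcurve of $P$, which therefore has length $O(c^2t)$.

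On the other hand, any six consecutive pieces of $X$ have diameter greater than $t$. Otherwise they would be within $t$ of a one-point curve, contradicting Lemma~\ref{lem:simp}(ii). By tameness, they correspond to a subcurve of $P$ of length greater than $t/2$. Hence $w=O(c^2)$. This also holds for $t=0$, when no such group of pieces fits between $a$ and $b$.

\emph{Time.}
A strip costs $O(w^{1+\gamma})=O(c^{2\gamma}w)$. Every strip but the last removes $w$ edges of $Y$. For the last strip, $w$ is $1$ or at most five times its previous value.
\end{proof}

\subsection{A greedy scan}

\begin{lemma}\label{lem:scan2}
Given $c$, there is an $O(c)$-scan of rate $1$ for tame inputs.
\end{lemma}

\begin{proof}
Let $\rho=2t_1$. The scan keeps one point $x$ of $X'$, initially $0$. Call $a\ge x$ \emph{nearby} if all of $X'[x,a]$ is within distance $16c\rho$ of $X'(x)$.

For the next edge of $Y$, find the first nearby point $a$ such that some subcurve $X'[a,b]$, contained in five consecutive sites, is within distance $t_1$ of this edge. Take the smallest such $b$, and set $x:=b$. If there is no such $a$, reject. When no edge of $Y$ is left, accept if the end of $X'$ is nearby, and reject otherwise. On rejection, cut $Y$ at its current vertex. Cut $X'$ at its last nearby vertex, or at $x$ if there is none.

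Testing one site for $a$ is a free-space computation of constant size. All but $O(1)$ of the sites inspected are removed, so the rate is $1$. The curve $Y$ can wait at a vertex while $X'$ moves from $x$ to a nearby point. This costs at most $t_1+16c\rho$, so $\beta=O(c)$.

Suppose that $\dF(X,Y)\le t$, and map an optimal matching to $X'$. Let $a^*$ be its position at the current vertex $y$ of $Y$. We show inductively that $x\le a^*$ and that the scan does not reject.

Map $[0,a^*]$ to $[0,y]$ along the optimal matching, sending $a^*$ to $y$. Then map $[0,y]$ to $[0,x]$ along the matchings found by the scan, sending $y$ to $x$. The composition $\varphi$ is nondecreasing, moves each point by at most $\rho$, and satisfies $\varphi a^*=x$. By Lemma~\ref{lem:narrow}, $a^*$ is nearby. If no edge is left, we may take $a^*$ to be the end of $X'$, and the scan accepts. Otherwise, by Lemma~\ref{lem:simp}(ii), the scan finds some $a\le a^*$. By crossing and the minimality of $b$, the new point $b$ does not come after the next position of the optimal matching.
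\end{proof}

\section{Searching for the distance in one pass}\label{sec:search}

Fix a $\beta$-scan of rate $T$ and a parameter $K\ge4$. The algorithm maintains curves $X,Y$ and a value $u$ such that, for some $a$ and $y$,
\begin{equation}\label{eq:inv}
 \dF(P[0,a],Q[0,y])\le u,\qquad \dF(X,P[a,\cdot])\le u,\qquad Y=Q[y,\cdot].
\end{equation}
Initially $X=P$, $Y=Q$ and $u=\|P(0)-Q(0)\|\le\opt$.

\begin{lemma}\label{lem:rest}
There is an absolute constant $C$ such that \eqref{eq:inv} implies $\dF(X,Y)\le Cc(\opt+u)$.
\end{lemma}

\begin{proof}
Let an optimal matching pair $y$ with $a^*$. Then $\dF(P[0,a],P[0,a^*])\le\opt+u$. By \eqref{eq:narrow}, the part of $P$ between $a$ and $a^*$ has diameter at most $16c(\opt+u)$. This also bounds $\dF(P[a,\cdot],P[a^*,\cdot])$. The triangle inequality gives the claim.
\end{proof}

\begin{lemma}\label{lem:step}
If $|X|+|Y|>0$, one can find in constant time prefixes of $X$ and $Y$, and a matching between them of cost $g\le3\dF(X,Y)$, such that removing the prefixes decreases $|X|+|Y|$.
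\end{lemma}

\begin{proof}
If one curve is a point, advance along the first edge of the other. Otherwise, in the discrete setting, take the cheapest of the three possible first steps.

In the continuous setting, let $\lambda$ be the length of the shorter first edge. Advance by $\lambda$ along both first edges, to points $p$ and $q$. Let $D=\dF(X,Y)$. By symmetry, assume that an optimal matching reaches $p$ no later than $q$. It matches $p$ to a point $q'$ between $Y(0)$ and $q$. Then $\|q'-Y(0)\|\ge\lambda-2D$, so $\|q-q'\|\le2D$ and $\|p-q\|\le3D$. Match the two segments linearly.
\end{proof}

\paragraph{The algorithm.}
Repeat the following \emph{phase}. Run the scan on $X$ and $Y$ with $t=Ku$. If it accepts, return $U=u+\beta t$. Otherwise, replace $X,Y$ by $X_1,Y_1$ and add $\beta t$ to $u$. Then, unless both curves are points, remove the prefixes of Lemma~\ref{lem:step} and add $g$ to $u$.

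\begin{lemma}\label{lem:search}
The algorithm takes $O(Tn)$ time and returns $U\ge\opt$. If $K\ge2Cc$, then $U=O(K\beta^2c^2\opt)$.
\end{lemma}

\begin{proof}
Both updates preserve \eqref{eq:inv}, by concatenation and the triangle inequality. Since $K\ge4$, the input of each scan is tame and satisfies $\|X(0)-Y(0)\|\le2u\le t$. On acceptance, \eqref{eq:inv} gives $\opt\le u+\beta t$.

A rejecting phase removes an edge or leaves two one-point curves. In the latter case the next phase accepts. So there are $O(n)$ phases, and their values of $\Delta$ sum to at most $n$.

Let $K\ge2Cc$. If a phase rejects, then Lemma~\ref{lem:rest} gives
\[
 t<\dF(X,Y)\le Cc\,\opt+Ccu\le Cc\,\opt+t/2 .
\]
Hence $t=O(c\,\opt)$, and $u=O(\beta c\,\opt)$ after the first update. By Lemmas~\ref{lem:rest} and~\ref{lem:step}, $g=O(\beta c^2\opt)$. These bounds do not depend on the number of earlier phases. So every phase starts with $u=O(\beta c^2\opt)$, and the bound on $U=(1+\beta K)u$ follows.
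\end{proof}

On the input $(P,Q,t)$, a scan is an ordinary $\beta$-approximate decider with running time $O(Tn)$. If $t<\|P(0)-Q(0)\|$, this decider rejects at once.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, there is a deterministic algorithm that approximates the discrete or continuous Fr\'echet distance of two curves within a factor depending only on $\eps$. If the curves have $n$ vertices in total and one of them is $c$-packed, it runs in $O(c^\eps n)$ time. It needs to know neither $c$ nor which curve is packed.
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:scan1} with $\gamma=\eps/3$. For $K=4,8,16,\dots$, compute $U$ as in Lemma~\ref{lem:search}. If $U=0$, return $0$. Otherwise, run the decider with $t=U/K^4$, and stop if it rejects. For $K\ge2Cc$ we have $U=O(K^3\opt)$. So the loop stops at some $K=O(c)$, and then $U/K^4<\opt\le U$.

Now double $t$ until the decider accepts. This takes $O(\log c)$ calls and gives $t/2<\opt\le\beta t$. The total time is $O(c^{2\gamma}n\log c)=O(c^\eps n)$.

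The output is correct whether or not $P$ is packed. We can therefore run the algorithm with both assignments of roles in parallel, and take the first answer.
\end{proof}

\begin{theorem}\label{thm:linear}
Fix $\eps>0$. Given $c$, a $c$-packed curve $P$ and an arbitrary curve $Q$, one can compute an $O(c^{1+\eps})$-approximation of their discrete or continuous Fr\'echet distance deterministically in $O(n)$ time. In particular, any two curves admit an $O(n^{1+\eps})$-approximation in $O(n)$ time.
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:scan2}, so $\beta=O(c)$ and $T=1$. Lemma~\ref{lem:search}, with $K=\Theta(c)$, either shows that $\opt=0$ or gives an interval $[L,U]\ni\opt$ with $U/L=O(c^5)$. While $U/L>\beta$, a call to the decider with $t=\sqrt{LU/\beta}$ reduces this ratio to $\sqrt{\beta U/L}$. After $j$ calls, the ratio is $O(\beta c^{5/2^j})$, so a constant number of calls suffices. For the last statement, take $c=2n$.
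\end{proof}

\section{Postscript: Map matching cannot be approximated}

For a straight-line graph $G$, let $\dF(G,Q)$ be the least continuous Fr\'echet distance between $Q$ and a walk in $G$. As in \cite{AERW,DGRW}, a walk starts and ends at vertices and traverses whole edges. It may reuse edges and may reverse direction at a vertex.

In the Orthogonal Vectors problem, one is given $A,B\subseteq\{0,1\}^k$ of size $N$ each, and must decide whether some $a\in A$ and $b\in B$ are orthogonal. The Orthogonal Vectors Hypothesis (OVH) states that this cannot be done in $N^{2-\delta}k^{O(1)}$ time for any $\delta>0$.

\begin{theorem}\label{thm:map}
Given an instance of Orthogonal Vectors and any $\eta>0$, one can construct in $O(kN)$ time a connected plane straight-line graph $G$ and an $O(N)$-packed curve $Q$, each of size $O(kN)$, with the following property. If there is an orthogonal pair, then $\dF(G,Q)\le\eta$. Otherwise, $\dF(G,Q)\ge1/2$.

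Consequently, under OVH, map matching on plane inputs of total size $n$ has no approximation within any factor $\alpha(n)$ in time $O(n^{2-\delta})$, for any $\delta>0$. The same holds for time $O(c^{1-\delta}n)$ when $Q$ is $c$-packed.
\end{theorem}

Here $\alpha$ is any function for which a number $\eta<1/(2\alpha(n))$ can be computed in linear time. On the real RAM, this includes $\alpha(n)=2^n$.

\begin{proof}
Let $D=2k+3$. For $I\subseteq\{1,\dots,k\}$, let $Z(I)$ be the following curve on the $x$-axis. It moves right from $0$ to $D$, except that for each $i\in I$, on first reaching $2i+1$, it goes back to $2i$ before it continues.

The curve $Q$ first moves from $-1$ to $0$. For each $b\in B$, it makes a \emph{pass} along $Z(\{i:b_i=0\})$ and returns straight to $0$. It ends with a straight pass from $0$ to $D+1$. Every point of the axis is visited $O(N)$ times, so $Q$ is $O(N)$-packed.

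The graph lies in the strip $|y|\le\eta$. It has vertices $u=(0,0)$ and $v=(D,0)$, and the following paths.
\begin{itemize}[nosep]
\item An edge from $(-1,0)$ to $u$, and an edge from $v$ to $(D+1,0)$.
\item A dead end $u,(1,-\eta),(D,-\eta)$, and a dead end $v,(D-1,\eta),(0,\eta)$.
\item For each $a\in A$, a path $G_a$ from $u$ to $v$ that projects to $Z(\{i:a_i=1\})$.
\end{itemize}
Between $x=1$ and $x=D-1$, each $G_a$ stays in its own horizontal band inside $|y|<\eta/2$, and its height strictly increases. Straight edges join this part to $u$ and $v$. The drawing has no crossings. Subdivide all edges at integer $x$-coordinates.

Suppose that $a$ and $b$ are orthogonal. We describe a walk that projects exactly to $Q$, so its distance to $Q$ is at most $\eta$. It moves to $u$ and stays on the lower dead end until the pass of $b$. During this pass it follows $G_a$. Every reversal of $G_a$ is also made by $Q$, and the walk imitates the other reversals of $Q$ by retracing an edge. It then stays on the upper dead end until the last pass brings it to $v$ and on to $(D+1,0)$.

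Conversely, suppose that some walk has a matching with $Q$ of cost less than $1/2$. This walk leads from $(-1,0)$ to $(D+1,0)$. Consider its first visit to $v$. Since the preceding visit to $u$, it has stayed on one path $G_a$. Take the last moment before this visit to $v$ at which $Q$ has coordinate at most $1/2$. At that moment the walk is on the first edge of $G_a$. From then until the visit to $v$, the curve $Q$ stays within one pass and the return that follows it.

Let $a_i=1$. During this period, the walk is at $x=2i+1$, later at $x=2i$, and later at $x=D$. So $Q$ crosses $2i+\frac12$ to the left and afterwards to the right. The leftward crossing cannot belong to the straight return, so the pass has a reversal at $i$. If it is the pass of $b$, then $b_i=0$ whenever $a_i=1$. If it is the last pass, then $a=0$. In both cases there is an orthogonal pair.

The consequences follow by choosing $\eta<1/(2\alpha(n))$.
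\end{proof}

\section{Conclusions}

For a constant-factor approximation, packedness costs only $c^\eps$, and one packed curve is enough. If the factor may be polynomial in $c$, packedness costs no time at all. Both results rest on Lemma~\ref{lem:narrow}, which compares two partial matchings through the triangle inequality. In map matching, one dead end can imitate every pass of the curve, and the distance cannot be approximated in strongly subquadratic time under OVH.

\paragraph{What remains open.}
The factor in Theorem~\ref{thm:main} is very large: our analysis bounds it by $\exp(\exp(O(1/\eps^2)))$. We did not obtain a polylogarithmic approximation for arbitrary curves in $n\log^{O(1)}n$ time, which is the natural next goal. Any improvement of the factor in Lemma~\ref{lem:table} carries over to Theorem~\ref{thm:main}. We also do not know whether a $c^\eps$-approximation is possible in $O(n)$ time. Finally, Lemma~\ref{lem:narrow} uses monotonicity, so our algorithms do not cover the weak Fr\'echet distance.

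\end{document}
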